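\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\TT}{T\overline{T}}
\newcommand{\ul}{\underline}
\newcommand{\ap}{\alpha'}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sos}{S_{\text{on-shell}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf The Linear Dilaton On-shell Action to All Orders in $\boldsymbol{\ap}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In two-derivative supergravity, the Euclidean action of three-dimensional asymptotically linear dilaton spacetimes reproduces the energies of a $\TT$-deformed CFT. We compute this action at string tree level to all orders in $\ap$, for the type II, heterotic and bosonic strings. We construct boundary terms for the full higher-derivative action and show that its on-shell value depends only on the string charge and on the metric and $B$-field at infinity. T-duality then fixes that value. The answer has exactly the $\TT$ form, with an uncorrected coupling. For type II strings every correction to the supergravity result cancels. For heterotic strings the corrections sum to the $\TT$ formula with unequal central charges. The computation includes rotation and Wilson lines.
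\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsubsection*{\ul{\it Motivation}}

Near $n_5$ NS5-branes carrying $n_1$ fundamental strings, spacetime has a three-dimensional factor which is AdS$_3$ in the interior and asymptotically linear dilaton (ALD) far away. String theory on this background is thought to be dual to an irrelevant deformation of a CFT$_2$ that resembles $\TT$ \cite{GIK}. Part of the evidence is that the masses of ALD$_3$ solutions obey the $\TT$ square-root formula \cite{ADS,CFS,CGK}. Dei, Naderi and Sethi \cite{DNS} obtained this formula from the Euclidean action of the static solutions, after finding boundary terms that make the action finite and stationary. Apolo \cite{Apolo} did so independently and included rotation.

Both computations use two-derivative supergravity, so they give only the leading term at large $n_5$. It is not obvious that the square root should survive beyond this limit. The saddles are not supersymmetric, and for $n_5>1$ the dual theory is not a $\TT$-deformed symmetric product. We will show that it survives to every order in $\ap$.

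\subsubsection*{\ul{\it Connection to string theory}}

The sphere contribution to the string free energy is the on-shell value of the complete tree-level action. Two things stand in the way of evaluating it. First, only a few orders of that action are known. Second, the higher-derivative terms do not switch off at infinity. The dilaton gradient tends to a constant there, and $e^{-2\Phi}$ grows as fast as the normalizable modes decay, so every order can contribute to the boundary terms.

We deal with both problems by using only three standard properties of the action: it is local with an overall factor $e^{-2\Phi}$, it has the linear dilaton as an exact solution, and it is invariant under T-duality on a circle.

\subsubsection*{\ul{\it Holography beyond supergravity}}

Let the torus at infinity have string frame metric $R^2|\dd\theta+\tau\,\dd x|^2$, where $\tau=\tau_1+i\tau_2$, both angles have period $2\pi$, and the $\theta$ circle is contractible in the bulk. Let $B_{\theta x}\to i\ap b$ at infinity, in a gauge that is smooth in the interior. Our first result is that, to all orders,
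\begin{equation}\label{main1}
\Sos=2\pi n_1\Bigl(b-\frac{R^2\tau_2}{\ap}\Bigr)\ .
\end{equation}
This is $-n_1$ times the action of one string wrapped on the boundary torus. Regularity of the interior determines $b$, and gives our main result,
\begin{equation}\label{main2}
\boxed{\ \Sos=\frac{2\pi n_1R^2\tau_2}{\ap}\left(-1+\sqrt{1-\frac{\ap(k_L+k_R)}{2R^2}+\frac{\ap^2(k_L-k_R)^2}{16R^4}}\right)+\frac{i\pi}{2}\,n_1(k_L-k_R)\,\tau_1\ .\ }
\end{equation}
The constants $k_{L,R}$ give the central charges of the AdS$_3$ limit, $c_{L,R}=6n_1k_{L,R}$. The entire $\ap$ expansion enters only through them. Equation \eqref{main2} is exactly the ground state contribution to a $\TT$-deformed partition function. Its modular images give the spinning black holes, and eq.~\eqref{wilson} extends it to Wilson lines.

For type II strings $k_L=k_R=n_5$, so the results of \cite{DNS,Apolo} receive no correction at any order in $1/n_5$. For heterotic strings $k_L-k_R=2$. The corrections are then non-zero, and they supply the momentum-squared term in the $\TT$ formula.

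\subsubsection*{\ul{\it Outline and future directions}}

Section~\ref{sec:action} states the properties of the action that we use. In Section~\ref{sec:solutions} we construct the corrected ALD$_3$ solutions and find $b$; see eq.~\eqref{bvalue}. Section~\ref{sec:bdy} derives the boundary terms, which are collected in eq.~\eqref{Stot}. Section~\ref{sec:onshell} evaluates the action, extracts the black hole thermodynamics and compares with $\TT$.

Several ingredients come from earlier work. Two-derivative boundary terms for ALD spacetimes go back to \cite{MV,MM}. The term that fixes the string charge appears in \cite{KuT,Apolo}, and the two-derivative case of \eqref{main1} is implicit in \cite{Apolo}. Relations between on-shell actions and probe actions were studied in \cite{FR}. The supergravity thermodynamics has been extended to $U(1)$ charges in \cite{AS} and to a finite cavity in \cite{CGK2}. It is an old observation that the dilaton dependence makes the tree-level action a surface term. Kazakov and Tseytlin \cite{KT} applied it to the two-dimensional black hole under the assumption that the boundary term is uncorrected, and Kutasov and Sahakyan \cite{KS} argued from the worldsheet that this black hole has vanishing tree-level free energy.

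Generating string charge by T-duality is also standard \cite{HHS}. It was used at first order in $\ap$ in \cite{GGS}, and to all orders for asymptotically flat black holes by Chen, Maldacena and Witten \cite{CMW}; see also \cite{MRZ}. The constraint \eqref{constraint} below is the effective action version of their condition on the winding mode, which appears for two-dimensional black holes in \cite{GK1}. The entropy \eqref{entropy} was already known from coset models \cite{GKRS,GK2}, and serves as a check. What is new here is the renormalized action beyond two derivatives: its boundary terms, its variational principle, and its value \eqref{main1}, \eqref{main2} and \eqref{wilson}.

Our results are statements about power series in $\ap$ at tree level. They do not cover string loops or worldsheet instantons. The type II winding condensate decays as $e^{-n_5Q\rho/2}$ \cite{GK1}, which meets our fall-off condition \eqref{falloff} precisely when $n_5>1$. This suggests that \eqref{main2} is also exact non-perturbatively in that range, but we do not show this.

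\section{The tree-level effective action}\label{sec:action}

This section lists our inputs and reduces the action to the radial direction. Later sections rely on properties (A)--(C) and on the notation in eqs.~\eqref{xi} and \eqref{falloff}. We set $\ap=1$ until Section~\ref{sec:TT}.

\subsection{Three properties of the action}

The worldsheet theory is a sigma model on a Euclidean three-manifold $\mathcal M_3$ times an internal CFT. In string frame,
\begin{equation}\label{Sbulk}
S_{\text{bulk}}=-\frac1{2\kappa_3^2}\int \dd^3x\,\sqrt g\,e^{-2\Phi}\Bigl(\mathcal R+4(\nabla\Phi)^2-\frac1{12}H^2+Q^2+\ldots\Bigr)\ ,
\end{equation}
where the internal central charge fixes $Q>0$. For type II on $\mathrm S^3\times\mathbb T^4$ one has $Q^2=4/n_5$. The dots are the $\ap$ corrections. We treat them as a power series in $Q^2$, with lengths held fixed in units of $1/Q$. The field strength is
\begin{equation}\label{H}
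H=\dd B\pm\frac\nu2\,\mathrm{tr}\Bigl(\omega\,\dd\omega+\frac23\omega^3\Bigr)\ ,\qquad
\nu=\begin{cases}0&\text{type II and bosonic,}\\ \frac12&\text{heterotic,}\end{cases}
\end{equation}
where $\omega$ is the spin connection. The sign is a convention, which we fix in \eqref{twist}. We use the following properties.

\paragraph{(A) Locality and dilaton scaling.} At each order the Lagrangian is $\sqrt g\,e^{-2\Phi}$ times a scalar polynomial in the curvature, $H$, $\nabla\Phi$ and their covariant derivatives \cite{FT,CFMP}.

\paragraph{(B) Free backgrounds.} A line with $\Phi=-\frac12Q\rho+\text{const}$, times a torus with any constant metric and $B$-field, is an exact solution \cite{Myers}. We use the usual sigma model variables. In these variables the constant fields are the moduli of the free CFT, and the product of a two-dimensional solution with a flat circle is a three-dimensional solution.

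\paragraph{(C) T-duality.} Suppose that the fields are independent of an angle $x$, and write
\begin{equation}
\dd s^2=\dd s_2^2+D\,(\dd x+A)^2\ ,\qquad B=\tilde A\wedge \dd x\ .
\end{equation}
Then solutions are mapped to solutions by
\begin{equation}\label{buscher}
D\to D^{-1}\ ,\qquad A\leftrightarrow\tilde A\ ,\qquad \dd s_2^2\ \text{ and }\ e^{-2\Phi}\sqrt D\ \text{ fixed}\ ,
\end{equation}
up to $\ap$ corrections. At each order the corrections are local, covariant and gauge invariant expressions in the two-dimensional fields. They are regular wherever $D\neq0$, and they vanish on the free backgrounds (B). The duality is derived in \cite{Buscher,RV} and its validity at all orders in \cite{Sen}. Explicit corrections can be found in \cite{BJO,KM,Garousi}.

\subsection{Dimensional reduction}

We take $\mathcal M_3$ to be a solid torus, with fields invariant under shifts of $y^i=(\theta,x)$:
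\begin{equation}
\dd s^2=N(\rho)^2\dd\rho^2+G_{ij}(\rho)\,\dd y^i\dd y^j\ ,\qquad B_{\theta x}=B(\rho)\ ,\qquad e^{-\varphi}=\sqrt G\,e^{-2\Phi(\rho)}\ .
\end{equation}
The $\theta$ circle shrinks at the core $\rho=0$. We write $\psi^m$ for the four moduli $(G_{ij},B)$, a prime for $\partial_\rho$ and a dot for $N^{-1}\partial_\rho$. The departure from a free background is measured by
\begin{equation}\label{xi}
u=\dot\varphi+Q\ ,\qquad v^m=\dot\psi^m\ ,\qquad \xi=\{u,v^m,\dot u,\dot v^m,\ldots\}\ .
\end{equation}
By (A), $S_{\text{bulk}}=\int\dd\rho\,L$ with $L=Ne^{-\varphi}F(\psi,\xi)$. At each order $F$ is polynomial in $\xi$, and it depends on $B$ only through its derivatives.

\paragraph{Asymptotic fall-off.} We call a configuration ALD if, in the gauge $N=1$,
\begin{equation}\label{falloff}
\xi=\cO(e^{-s\rho})\quad\text{for some}\quad s>\tfrac12Q\ .
\end{equation}
Then $\psi^m$ and $\varphi+Q\rho$ have limits at infinity, and $e^{-\varphi}\,\cO(\xi^2)\to0$.

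\paragraph{Two derivatives.} With $N=1$, $X=e^{-\varphi}$ and $K=(\log\sqrt G)'$, the leading Lagrangian is
\begin{equation}\label{L2der}
L=-\frac{2\pi^2}{\kappa_3^2}\,X\Bigl(\varphi'^2+Q^2-\frac14\mathrm{tr}\,(G^{-1}G')^2-\frac{B'^2}{2\det G}\Bigr)+\frac{4\pi^2}{\kappa_3^2}\,(XK)'\ .
\end{equation}
Its equations of motion, together with the equation for $N$, imply
\begin{equation}\label{eom2der}
X''=Q^2X\ ,\qquad \frac{XB'}{\det G}=c\ ,\qquad X\,G^{-1}G'+cB\,\mathbf 1=C\ ,
\end{equation}
for a constant $c$ and a constant matrix $C$.

\section{Corrected solutions}\label{sec:solutions}

The corrected ALD$_3$ solutions are not known in closed form, but we only need their asymptotic data. We obtain these by starting from the two-dimensional black hole and applying operations that preserve regularity. As usual for Euclidean saddles with charge or rotation, we allow complex fields.

\subsection{The cigar}

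Consider the two-dimensional metric $\dd\rho^2+r(\rho)^2\dd\theta^2$, and let $X=re^{-2\Phi}$. At leading order the smooth solution is the cigar $r=\frac2Q\tanh\frac{Q\rho}2$, $X\propto\sinh Q\rho$ \cite{Witten}. It extends to all orders as follows. The difference of the $\varphi$ and $N$ equations, and the equation for $r$, take the form
\begin{equation}\label{cigareq}
X''-Q^2X=Xs_1\ ,\qquad (Xr'/r)'=Xs_2\ .
\end{equation}
The sources $s_i$ come from the higher-derivative terms, so at each order they are built from lower-order fields. By (A) they are smooth and even in $\rho$ on a smooth configuration. By (B) they are $\cO(\xi)$. We solve order by order using
\begin{equation}
X=X'(0)\frac{\sinh Q\rho}Q+\int_0^\rho\dd\tilde\rho\;\frac{\sinh Q(\rho-\tilde\rho)}Q\,Xs_1\ ,\qquad
\frac{Xr'}r=X'(0)+\int_0^\rho\dd\tilde\rho\;Xs_2\ .
\end{equation}
It follows that $X$ and $r'/r-1/\rho$ are smooth and odd. Choosing the last integration constant so that $r'(0)=1$ makes the tip smooth. Once \eqref{cigareq} holds, the Bianchi identity says that $X$ times the $N$ equation is constant. This constant vanishes at the tip, so all the equations are satisfied.

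Suppose that at lower orders $\xi$ is bounded by a polynomial times $e^{-Q\rho}$. Then $Xs_i$ grows at most polynomially, and so do $Xr'/r$ and $X'-QX$. The same bound on $\xi$ therefore holds at the next order, and the solution obeys \eqref{falloff}.

Let $R_*=r(\infty)$, and define
\begin{equation}\label{kLR}
\sqrt{k_L}=R_*+\frac\nu{R_*}\ ,\qquad \sqrt{k_R}=R_*-\frac\nu{R_*}\ ,\qquad\text{so that}\qquad k_L-k_R=4\nu\ .
\end{equation}
The derivation of \eqref{main2} does not require the value of $R_*$, but it is known from the exact CFT. For type II, $R_*^2=4/Q^2=n_5$ \cite{BS,GK1}. For the bosonic string, $R_*^2=4/Q^2+2$ \cite{DVV}. For the heterotic string, $2R_*=\sqrt{k+2}+\sqrt k$ with $k=4/Q^2$, which gives $(k_L,k_R)=(k+2,k)$ \cite{GK2}.

\subsection{Two operations that preserve regularity}\label{sec:operations}

We will use two parametrizations of the metric at infinity,
\begin{equation}
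G_{ij}\,\dd y^i\dd y^j=R^2\bigl[(\dd\theta+\tau_1\dd x)^2+\tau_2^2\,\dd x^2\bigr]=h\,\dd\theta^2+D\,(\dd x+A\,\dd\theta)^2\ .
\end{equation}
In this subsection and the next, $G$ and $B$ denote values at infinity unless a dependence on $\rho$ is indicated. We require the two-form to be smooth at the core, so $B$ cannot be shifted by a constant.

For $\nu\neq0$ the two-form depends on the choice of frame. We use a smooth frame that is invariant under $\partial_x$ and rotates in the $12$ plane, at unit rate, under $\partial_\theta$. Along the torus at infinity the connection is then $\omega^{12}=\pm\dd\theta$. Two such frames differ by a rotation independent of $x$, and they give the same $B$ because $\omega_x\to0$.

\paragraph{Twist.} Substitute $\theta\to\theta+ax$ in a smooth solution, keeping the periods of the angles fixed. This is locally a change of coordinates, so the result is a solution. It is smooth for any complex $a$, because $\partial_\theta$ still generates the rotation about the core. The modulus $\tau_1$ shifts by $a$.

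The substitution does not change $\dd\theta\wedge\dd x$. However, to restore an $x$-independent frame we must rotate by an angle $ax$ in the $12$ plane. Under a rotation by $\lambda$ in this plane, the Chern--Simons form in \eqref{H} changes by $\pm2\,\dd(\dd\lambda\wedge\omega^{12})$. Keeping $H$ fixed then shifts the two-form by the smooth form $\pm\nu a\,\dd x\wedge\omega^{12}$. We choose the sign in \eqref{H} so that at infinity
\begin{equation}\label{twist}
\tau_1\to\tau_1+a\ ,\qquad B\to B-\nu a\ ,\qquad R,\ \tau_2\ \text{ fixed}\ .
\end{equation}

\paragraph{T-duality along $\boldsymbol x$.} If $G_{xx}(\rho)$ vanishes nowhere, a smooth solution reduces to smooth fields on a disc. By (C), the dual fields are smooth on the same disc and obey \eqref{falloff}. The corrections to \eqref{buscher} vanish at infinity, so the asymptotic data transform exactly as
\begin{equation}\label{Tdual}
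D\to D^{-1}\ ,\qquad A\leftrightarrow B\ ,\qquad h\ \text{ fixed}\ .
\end{equation}
We never dualize the shrinking circle, for which the corrections would be singular at the core.

\paragraph{An invariant.} Consider
\begin{equation}\label{Idef}
\cI=G_{\theta\theta}+G^{ij}P_iP_j\ ,\qquad (P_\theta,P_x)=(\nu,-B)\ .
\end{equation}
In the two parametrizations it reads
\begin{equation}\label{Iforms}
\cI=R^2+\frac{\nu^2}{R^2}+\frac{(B+\nu\tau_1)^2}{R^2\tau_2^2}=h+DA^2+\frac{B^2}D+\frac{(\nu+AB)^2}h\ .
\end{equation}
The first form is invariant under \eqref{twist} and the second under \eqref{Tdual}. Every solution obtained from the product of the cigar and a circle therefore satisfies
\begin{equation}\label{constraint}
\cI=R_*^2+\frac{\nu^2}{R_*^2}=\frac{k_L+k_R}2\ .
\end{equation}

\subsection{Asymptotically linear dilaton solutions}\label{sec:ALD}

Start from the cigar times a circle, with $R=R_*$, $\tau=it$ and $B=0$. Twist by $a=i\sigma t$ with $0<\sigma<1$. This gives $G_{xx}(\rho)=t^2(R_*^2-\sigma^2r(\rho)^2)$, whose leading term is positive for all $\rho$, and
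\begin{equation}
h=\frac{R_*^2}{1-\sigma^2}\ ,\qquad D=R_*^2t^2(1-\sigma^2)\ ,\qquad A=\frac{i\sigma}{t(1-\sigma^2)}\ ,\qquad B=-i\nu\sigma t\ .
\end{equation}
We can therefore apply \eqref{Tdual}. The dual solution has
\begin{equation}\label{dualdata}
R^2=\frac{R_*^2-\sigma^2\nu^2/R_*^2}{1-\sigma^2}\ ,\qquad R^2\tau_2=\frac1{t(1-\sigma^2)}\ ,\qquad B+\nu\tau_1=i\sigma R^2\tau_2\Bigl(1-\frac{\nu^2}{R_*^2R^2}\Bigr)\ .
\end{equation}
By varying $\sigma$ and $t$ we reach every $R>R_*$ and every $\tau_2>0$. A second twist sets $\tau_1$ to any value and leaves \eqref{dualdata} unchanged. The first equation gives $\sigma^2=(R^2-R_*^2)/(R^2-\nu^2/R_*^2)$. Writing $B=ib$, we find
\begin{equation}\label{bvalue}
b=R^2\tau_2\,f(R)+i\nu\tau_1\ ,
\end{equation}
where
\begin{equation}\label{f}
f(R)=\sqrt{\Bigl(1-\frac{R_*^2}{R^2}\Bigr)\Bigl(1-\frac{\nu^2}{R_*^2R^2}\Bigr)}=\sqrt{1-\frac{k_L+k_R}{2R^2}+\frac{(k_L-k_R)^2}{16R^4}}\ .
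\end{equation}
This is one of the two roots of \eqref{constraint}.

\paragraph{Supergravity limit.} At leading order and for $\tau_1=0$, with $T=\tanh^2(\rho/R_*)$, the solution is
\begin{equation}
\begin{gathered}
\dd s^2=\dd\rho^2+\frac{R_*^2\,T\,\dd\theta^2+(R_*t)^{-2}\dd x^2}{1-\sigma^2T}\ ,\qquad B(\rho)=\frac{i\sigma T}{t(1-\sigma^2T)}\ ,\\
e^{-2\Phi}\propto1+(1-\sigma^2)\sinh^2(\rho/R_*)\ .
\end{gathered}
\end{equation}
In the radial coordinate $R_*\sinh(\rho/R_*)$ this is thermal ALD$_3$, eq.~(3.1) of \cite{DNS} with $8M=-1$ and $R_\phi=R$. If $\theta$ is read as Euclidean time, it is their black hole. The string charge is non-zero for $\sigma>0$. It scales with $e^{-2\Phi}$, so a constant shift of the dilaton sets it to any $n_1>0$ without changing $G$ or $b$.

\paragraph{Uniqueness.} These are the only smooth invariant corrections to the supergravity solutions. If two corrected solutions first differ at some order, their difference is a smooth solution of the linearization of \eqref{eom2der}. Near the core, $G(\rho)\simeq\rho^2(\dd\theta+a_0\dd x)^2+\ell^2\dd x^2$. The constants $X'(0)$, $c$ and $C$ are fixed by four core data, namely $\ell$, $a_0$ and the values of $\Phi$ and $H$.

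Suppose that these four data are unperturbed. Then $\delta X=0$, and $z=\delta\log\det G(\rho)$ obeys
\begin{equation}
Xz'=-2c\,\delta B\ ,\qquad X\,\delta B'=c\,z\det G\ ,\qquad z(0)=\delta B(0)=0\ .
\end{equation}
Since $X\sim\rho$ and $\det G\sim\rho^2$, integrating twice gives $|z(\rho)|\le\text{const}\cdot\rho^2\sup_{[0,\rho]}|z|$ near the core. Hence $z=\delta B=0$. The last equation in \eqref{eom2der} then makes $\delta G\,G^{-1}$ constant, and the core data force it to vanish. The smooth perturbations are thus at most four-dimensional. They are all accounted for by varying $(R,\tau_1,\tau_2,n_1)$, so none remain when these are fixed.

\section{Holographic renormalization at all orders}\label{sec:bdy}

We now construct the boundary terms. The idea is that the part of $L$ which is at most linear in $\xi$ must be a total derivative, because $\xi=0$ is always a solution. After it is removed, the remaining Lagrangian decays at infinity. This section uses only (A) and (B).\footnote{For $\nu\neq0$ it is convenient to use a frame invariant under both $\partial_\theta$ and $\partial_x$ at large $\rho$. This changes $B(\rho)$ by $\cO(\xi)$ and does not affect $b$.}

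\subsection{Boundary terms}

Let $\chi(\psi)$ be any function of the moduli and let $\zeta$ be any one of the variables $\xi$. Using $\dot\varphi=u-Q$, we have
\begin{align}
\partial_\rho\bigl(e^{-\varphi}\chi\,\zeta\bigr)&=Ne^{-\varphi}\bigl(\chi\,\dot\zeta+Q\chi\,\zeta+\cO(\xi^2)\bigr)\ ,\label{ibp1}\\
\partial_\rho\bigl(e^{-\varphi}\chi\bigr)&=Ne^{-\varphi}\bigl(Q\chi-u\chi+v^m\partial_m\chi\bigr)\ .\label{ibp2}
\end{align}
Expand $F$ in powers of $\xi$. Equation \eqref{ibp1} removes one derivative from any linear term, at the cost of a total derivative and terms of order $\xi^2$. After finitely many steps at each order, the only linear terms left are $u$ and $v^m$. Since $Q\neq0$, eq.~\eqref{ibp2} then removes the term independent of $\xi$. We arrive at
\begin{equation}
L=\partial_\rho\cB+Ne^{-\varphi}\bigl(\chi_0(\psi)\,u+\chi_m(\psi)\,v^m+\cO(\xi^2)\bigr)\ ,
\end{equation}
where $e^{\varphi}\cB$ is at most linear in $\xi$.

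Now impose (B). Terms of order $\xi^2$ do not contribute to the equations of motion at $\xi=0$. Since $Nu=\varphi'+QN$ and $Nv^m=\psi'^m$, the equation for $N$ at $\xi=0$ is $Q\chi_0=0$. The equation for $\psi^m$ is then $Q\chi_m=0$. These hold for every constant $\psi$, so
\begin{equation}\label{split}
L=\partial_\rho\cB+L_2\ ,\qquad L_2=Ne^{-\varphi}\,\cO(\xi^2)\ .
\end{equation}
Each step commutes with linear changes of the $y^i$ and with shifts of $B$. Hence $\cB$ is a local covariant boundary term, built from the dilaton, the extrinsic curvature, $H$ and their normal derivatives.

With a cutoff at $\rho=\rho_c$ and $B(\rho)=ib(\rho)$, we define
\begin{equation}\label{Stot}
S_{\text{tot}}(\rho_c)=S_{\text{bulk}}(\rho_c)-\cB(\rho_c)+2\pi n_1\bigl(b-\sqrt G\,\bigr)\Big|_{\rho_c}\ ,\qquad \Sos=\lim_{\rho_c\to\infty}S_{\text{tot}}(\rho_c)\ .
\end{equation}
By \eqref{split} and \eqref{falloff}, the limit is finite on every smooth ALD configuration, whether or not it solves the equations of motion.

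\subsection{The variational principle}

We hold $G_{ij}$ fixed at infinity. The limits of $b$ and $\varphi+Q\rho$ are free to vary, as are all the decaying terms allowed by \eqref{falloff}. About an invariant configuration, the first variation depends only on the torus average of the variation of the fields. It is therefore enough to consider invariant variations, and we take $N=1$ near the cutoff.

For smooth fields, covariant integration by parts on $\mathcal M_3$ leaves no term at the core. Equation \eqref{split} then gives
\begin{equation}\label{var}
\begin{gathered}
\delta\bigl(S_{\text{bulk}}-\cB\bigr)=(\text{equations of motion})+\Theta(\rho_c)\ ,\\
\Theta=\pi_\varphi\,\delta\varphi+\pi_m\,\delta\psi^m+e^{-\varphi}\cO(\xi)\,\delta\xi\ ,
\end{gathered}
\end{equation}
where
\begin{equation}
\pi_\varphi=\sum_{n\ge0}(-\partial_\rho)^n\frac{\partial L_2}{\partial(\partial_\rho^nu)}\ ,\qquad \pi_m=\sum_{n\ge0}(-\partial_\rho)^n\frac{\partial L_2}{\partial(\partial_\rho^nv^m)}\ .
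\end{equation}
Both momenta are of the form $e^{-\varphi}\cO(\xi)$. The decaying part of a variation therefore contributes $\cO(e^{(Q-2s)\rho_c})$ to $\Theta$ and drops out. Only the constant parts of $\delta\varphi$ and $\delta b$ remain.

\paragraph{The dilaton.} Because $L_2$ is reparametrization invariant, the equation for $N$ says that the radial Hamiltonian vanishes. That is, $\Theta-L_2=0$ when $\delta$ is replaced by $\partial_\rho$. This reads
\begin{equation}
(u-Q)\,\pi_\varphi+\pi_mv^m+e^{-\varphi}\cO(\xi^2)=0\ .
\end{equation}
Every term except $-Q\pi_\varphi$ is $e^{-\varphi}\cO(\xi^2)$. On any ALD solution we thus have
\begin{equation}\label{piphi}
\lim_{\rho\to\infty}\pi_\varphi=0\ .
\end{equation}

\paragraph{The $\boldsymbol B$-field.} Since $L_2$ contains only derivatives of $b$, its momentum $\pi_b$ is constant on-shell. It is the Gauss law charge of the two-form, including all corrections. A string wrapping the torus couples to $2\pi b$, so the number of strings is $-\pi_b/2\pi$. On a solution of the bulk equations,
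\begin{equation}
\lim_{\rho_c\to\infty}\delta S_{\text{tot}}=(\pi_b+2\pi n_1)\,\delta b\ .
\end{equation}
The stationary points of \eqref{Stot} are therefore exactly the solutions with string charge $n_1$.

The area term in \eqref{Stot} does not affect the variational principle. As in \cite{DNS}, its coefficient is fixed by requiring a finite AdS$_3$ limit. We confirm in Section~\ref{sec:value} that the value in \eqref{Stot}, the tension of $n_1$ strings, is correct at all orders.

\subsection{Comparison with supergravity}

In \eqref{L2der}, write $\varphi'^2+Q^2=u^2-2Q\varphi'$. This gives
\begin{equation}
-\cB=-\frac1{\kappa_3^2}\int\dd^2y\,\sqrt G\,e^{-2\Phi}\,(K-Q)\ ,
\end{equation}
which is the Gibbons--Hawking--York term plus the counterterm with $P_1=1$ in eq.~(4.45) of \cite{DNS}, written in string frame. The condition $\pi_b=-2\pi n_1$ becomes $H=i\pi^{-1}\kappa_3^2n_1e^{2\Phi}\,\mathrm{vol}(\mathcal M_3)$, which is their flux. Eliminating $H$ from $S_{\text{bulk}}+2\pi n_1b$ produces their dilaton potential. Finally, $-2\pi n_1\sqrt G$ is their finite counterterm with $P_2=-n_1/(2n_5v_4)$. At two derivatives, \eqref{Stot} is therefore the action of \cite{DNS}.

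\section{On-shell action}\label{sec:onshell}

We can now evaluate the action without knowing the higher-derivative terms. We first treat a general smooth solution, and then turn to black holes and Wilson lines.

\subsection{The value of the action}\label{sec:value}

Shift the dilaton by a constant, $\delta\varphi=\epsilon$. This variation is smooth at the core. Both $S_{\text{bulk}}$ and $\cB$ are proportional to $e^{-\varphi}$, so $S_{\text{bulk}}-\cB$ changes by $-\epsilon$ times itself. On a solution, \eqref{var} says that the same change equals $\epsilon\,\pi_\varphi(\rho_c)$. Using \eqref{piphi},
\begin{equation}
S_{\text{bulk}}(\rho_c)-\cB(\rho_c)=-\pi_\varphi(\rho_c)\ \longrightarrow\ 0\ .
\end{equation}
Only the last term of \eqref{Stot} survives, which proves \eqref{main1}. Inserting \eqref{bvalue} gives
\begin{equation}\label{Sfinal}
\Sos=2\pi n_1R^2\tau_2\bigl(f(R)-1\bigr)+2\pi i\,n_1\nu\,\tau_1\ ,
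\end{equation}
which is \eqref{main2}.

\paragraph{The AdS$_{\boldsymbol 3}$ limit.} As $R\to\infty$ at fixed $\tau$, we have $f=1-(k_L+k_R)/4R^2+\ldots$. Any other coefficient for the area term would therefore make the action diverge. With our choice,
\begin{equation}
e^{-\Sos}\to\exp\Bigl(-\frac{2\pi i}{24}\,(c_L\tau-c_R\bar\tau)\Bigr)\ ,\qquad c_{L,R}=6n_1k_{L,R}\ .
\end{equation}
This agrees with the exact worldsheet results, $c=6n_1n_5$ for type II \cite{GKS} and $c_L-c_R=12n_1$ for the heterotic string \cite{KLL}.

\paragraph{Other fillings of the torus.} Equation \eqref{Sfinal} describes thermal ALD$_3$ when $\theta$ is the spatial circle. Any other primitive cycle allowed by the spin structure can be made contractible instead, provided its radius exceeds $R_*$. The action is then \eqref{Sfinal} with
\begin{equation}\label{modular}
\tau\to\frac{m_1\tau+m_2}{m_3\tau+m_4}\ ,\qquad R\to R\,|m_3\tau+m_4|\ ,\qquad \begin{pmatrix}m_1&m_2\\m_3&m_4\end{pmatrix}\in SL(2,\mathbb Z)\ .
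\end{equation}
The area $R^2\tau_2$ is invariant and $f$ is increasing. For $\nu=0$ the filling that contracts the shortest allowed cycle therefore dominates. In particular, the transition between thermal ALD$_3$ and the black hole stays at $|\tau|=1$ to all orders.

\paragraph{Conical defects.} For $\nu=0$, consider the $\mathbb Z_n$ quotient of the smooth solution of radius $nR$. As in \cite{DNS}, we assign no action to the singular locus. The action is then $1/n$ times that of the cover, which is \eqref{Sfinal} with $R_*\to R_*/n$. It vanishes in the cusp limit $n\to\infty$.

\subsection{Spinning black holes}

Let $R$ be the radius of the spatial circle, and define the energy $E$ and spin $J$ by the weight $\exp(-2\pi\tau_2RE+2\pi i\tau_1J)$. The black hole is the filling with $\tau\to-1/\tau$ and $R\to R|\tau|$. For real angular velocity we set $\tau=it_L$ and $\bar\tau=-it_R$, with $t_{L,R}>0$. Then
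\begin{equation}\label{SBH}
\Sos=\pi n_1R^2(t_L+t_R)\Bigl[f\bigl(R\sqrt{t_Lt_R}\bigr)-1\Bigr]-\pi n_1\nu\Bigl(\frac1{t_L}-\frac1{t_R}\Bigr)\ .
\end{equation}
The entropy $\mathcal S$ is the extremum over $t_L$ and $t_R$ of $\pi t_L(RE+J)+\pi t_R(RE-J)-\Sos$. It is easiest to find by using \eqref{main1} and treating $b$ as a constrained variable. Define
\begin{equation}
p=\frac{\nu+b\,t_L}{R^2\tau_2}\ ,\qquad q=\frac{\nu-b\,t_R}{R^2\tau_2}\ ,\qquad \tau_2=\frac{t_L+t_R}2\ .
\end{equation}
These obey $R^2(p-q)=2b$ and $R^2(t_Lq+t_Rp)=2\nu$. For the black hole filling, \eqref{Iforms} becomes $\cI=R^2(t_Lt_R+pq)$. The last two relations and \eqref{constraint} combine into
\begin{equation}\label{hyper}
R^2(t_L+p)(t_R+q)=k_L\ ,\qquad R^2(t_L-p)(t_R-q)=k_R\ .
\end{equation}
With $e_\pm=(RE\pm J)/n_1>0$, the function to be extremized is
\begin{equation}
\frac{\pi n_1}2\Bigl[(t_L+p)\,e_++(t_R+q)(e_-+2R^2)+(t_L-p)(e_++2R^2)+(t_R-q)\,e_-\Bigr]\ .
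\end{equation}
By \eqref{hyper}, the product of the first two terms is fixed, and so is the product of the last two. The extremum occurs when the terms in each pair are equal. At leading order it has $p>0>q$, so it lies on the branch $b>0$ of Section~\ref{sec:ALD}. We obtain
\begin{equation}\label{entropy}
\mathcal S=2\pi\sqrt{\frac{c_L\,\mathcal E_L}6}+2\pi\sqrt{\frac{c_R\,\mathcal E_R}6}\ ,\qquad \mathcal E_{L,R}=\frac{RE\pm J}2+\frac{R^2E^2-J^2}{4n_1R^2}\ .
\end{equation}
This agrees with the exact entropy of the two-dimensional charged black hole of mass $E+n_1R$ and charges $J/R\mp n_1R$ \cite{GKRS,GK2}.

\subsection{Wilson lines}

Suppose that the internal CFT contains a torus $\mathbb T^{d-2}$, and include it in the sigma model. Properties (A)--(C) continue to hold, with the usual higher-dimensional form of \eqref{buscher}. The moduli $\psi^m$ now include the Wilson lines $\cA_i=(\cA_i^L,\cA_i^R)$ of the left and right $U(1)^{d-2}$ gauge fields. We hold these and the internal moduli fixed at infinity. Section~\ref{sec:bdy} did not depend on the number of moduli, so \eqref{main1} still holds, with $G$ and $B$ the three-dimensional fields.

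To find $b$, consider the charge vector $W$ with unit winding and momentum $\nu$ along $\theta$, and no other charges. Its left and right momenta obey \cite{NSW}
\begin{equation}\label{pLR}
\begin{gathered}
p_{L,R}^2=G_{\theta\theta}+G^{ij}P_iP_j\pm2P_\theta+\bigl(\cA_\theta^{L,R}\bigr)^2\ ,\\
P_\theta=\nu-\tfrac14\cA_\theta\cdot\cA_\theta\ ,\qquad P_x=-B-\tfrac14\cA_x\cdot\cA_\theta\ ,
\end{gathered}
\end{equation}
where $\cA_i\cdot\cA_j=\cA_i^L\cA_j^L-\cA_i^R\cA_j^R$. This also fixes our normalization of $\cA_i$. Without Wilson lines, \eqref{constraint} says that $p_{L,R}^2=k_{L,R}$.

The following operations preserve regularity: twists of $\theta$ along any of the $d-1$ non-contractible circles, linear maps and constant $B$-shifts among those circles, and their T-dualities. Each acts on the moduli by an element of $O(d,d)$ that fixes $W$. The linear maps, the $B$-shifts and their T-duals generate $\mathfrak o(d-1,d-1)$. The twists and their T-duals add $2(d-1)$ generators. The total is $(d-1)(2d-1)$, which is the dimension of the stabilizer of $W$.

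The stabilizer acts locally transitively on the set of moduli with given $p_L^2$ and $p_R^2$, because $O(d)\times O(d)$ acts transitively on pairs of vectors with given non-zero norms. Starting from the solutions of Section~\ref{sec:ALD}, we therefore obtain smooth solutions for all sufficiently small Wilson lines, and they obey $p^2_{L,R}=k_{L,R}$.

By \eqref{pLR}, these conditions are \eqref{Idef} and \eqref{constraint} with $B\to B+\frac14\cA_x\cdot\cA_\theta$, with $k_{L,R}$ replaced by $\hat k_{L,R}=k_{L,R}-(\cA_\theta^{L,R})^2$, and with $4\nu$ replaced by $\hat k_L-\hat k_R$. Solving for $b$ gives
\begin{equation}\label{wilson}
\Sos(\cA)=\Sos\Big|_{k_{L,R}\to\hat k_{L,R}}+\frac{i\pi}2\,n_1\,\cA_x\cdot\cA_\theta\ ,
\end{equation}
where the first term is \eqref{main2}. The result extends by analyticity for as long as the solutions stay regular. When $\theta$ is the thermal circle, imaginary $\cA_\theta$ are chemical potentials, and \eqref{wilson} is the action of a charged spinning black hole.

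\subsection{Holographic interpretation}\label{sec:TT}

We now restore $\ap$. On a circle of radius $R$, the $\TT$ deformation takes a state of energy $E_0$ and momentum $P$ to one of energy \cite{SZ,CNST}
\begin{equation}\label{TTbar}
E=\frac R{2\lambda}\left(-1+\sqrt{1+\frac{4\lambda E_0}R+\frac{4\lambda^2P^2}{R^2}}\right)\ .
\end{equation}
The CFT vacuum has $E_0=-(c_L+c_R)/24R$ and $P=-(c_L-c_R)/24R$. For this state, $2\pi R(\tau_2E-i\tau_1P)$ is equal to \eqref{main2} provided that
\begin{equation}\label{lambda}
\lambda=\frac{\ap}{2n_1}\ .
\end{equation}
The dimensionless coupling $\lambda/R^2$ is the one found in \cite{DNS}, so it is not renormalized. The rule \eqref{modular} is the modular transformation of a $\TT$-deformed partition function \cite{DJ,ADGJK}. Similarly, the square root in \eqref{wilson} is \eqref{TTbar} for the spectrally flowed vacuum.

For black holes, \eqref{entropy} is the Cardy entropy of CFT states with $RE_0=\mathcal E_L+\mathcal E_R$ and $RP=\mathcal E_L-\mathcal E_R=J$. The definition of $\mathcal E_{L,R}$ gives $RE_0=RE+\lambda(E^2-P^2)$, whose solution is again \eqref{TTbar} with the coupling \eqref{lambda}. The mass of an ALD$_3$ black hole at fixed entropy and spin thus follows the $\TT$ flow to all orders in $\ap$.

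The tree-level action is linear in $n_1$. It can equally be read as $n_1$ copies of a theory with central charges $6k_{L,R}$ and coupling $\ap/2$, so it does not distinguish the single trace deformation from the double trace one. Since this remains true at every order in $\ap$, any such distinction in the contribution of these saddles must come from string loops or non-perturbative effects.

\begin{thebibliography}{99}
\small
\bibitem{GIK} A.~Giveon, N.~Itzhaki and D.~Kutasov, \emph{$\TT$ and LST}, arXiv:1701.05576.
\bibitem{ADS} L.~Apolo, S.~Detournay and W.~Song, \emph{TsT, $\TT$ and black strings}, arXiv:1911.12359.
\bibitem{CFS} C.-K.~Chang, C.~Ferko and S.~Sethi, \emph{Holography and irrelevant operators}, arXiv:2302.03041.
\bibitem{CGK} S.~Chakraborty, A.~Giveon and D.~Kutasov, \emph{Comments on single-trace $\TT$ holography}, arXiv:2303.12422.
\bibitem{DNS} A.~Dei, K.~Naderi and S.~Sethi, \emph{The on-shell gravity action and linear dilaton holography}, arXiv:2508.10998.
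\bibitem{Apolo} L.~Apolo, \emph{The on-shell action of supergravity \& the B-side of TsT and single-trace $\TT$}, arXiv:2508.19246.
\bibitem{MV} D.~Marolf and A.~Virmani, \emph{Holographic renormalization of gravity in little string theory duals}, hep-th/0703251.
\bibitem{MM} R.~B.~Mann and R.~McNees, \emph{Boundary terms unbound! Holographic renormalization of asymptotically linear dilaton gravity}, arXiv:0905.3848.
\bibitem{KuT} S.~A.~Kurlyand and A.~A.~Tseytlin, \emph{Type IIB supergravity action on $M^5\times X^5$ solutions}, arXiv:2206.14522.
\bibitem{FR} F.~Ferrari and A.~Rovai, \emph{Gravity and on-shell probe actions}, arXiv:1602.07177.
\bibitem{AS} L.~Apolo and W.~Song, \emph{TsT, black holes, and $\TT+J\overline T+T\overline J$}, arXiv:2111.02243.
\bibitem{CGK2} J.~Chu, A.~Giveon and D.~Kutasov, \emph{Interpolating between single and double trace $\TT$ by moving LST into the bulk}, arXiv:2609.10823.
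\bibitem{KT} V.~A.~Kazakov and A.~A.~Tseytlin, \emph{On free energy of 2-d black hole in bosonic string theory}, hep-th/0104138.
\bibitem{KS} D.~Kutasov and D.~A.~Sahakyan, \emph{Comments on the thermodynamics of little string theory}, hep-th/0012258.
\bibitem{HHS} J.~H.~Horne, G.~T.~Horowitz and A.~R.~Steif, \emph{An equivalence between momentum and charge in string theory}, hep-th/9110065.
\bibitem{GGS} A.~Giveon, D.~Gorbonos and M.~Stern, \emph{Fundamental strings and higher derivative corrections to $d$-dimensional black holes}, arXiv:0909.5264.
\bibitem{CMW} Y.~Chen, J.~Maldacena and E.~Witten, \emph{On the black hole/string transition}, arXiv:2109.08563.
\bibitem{MRZ} S.~Massai, A.~Ruip\'erez and M.~Zatti, \emph{Revisiting $\ap$ corrections to heterotic two-charge black holes}, arXiv:2311.03308.
\bibitem{GK1} A.~Giveon and D.~Kutasov, \emph{The charged black hole/string transition}, hep-th/0510211.
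\bibitem{GKRS} A.~Giveon, D.~Kutasov, E.~Rabinovici and A.~Sever, \emph{Phases of quantum gravity in AdS$_3$ and linear dilaton backgrounds}, hep-th/0503121.
\bibitem{GK2} A.~Giveon and D.~Kutasov, \emph{Fundamental strings and black holes}, JHEP 01 (2007) 071.
\bibitem{FT} E.~S.~Fradkin and A.~A.~Tseytlin, \emph{Quantum string theory effective action}, Nucl.\ Phys.\ B261 (1985) 1.
\bibitem{CFMP} C.~G.~Callan, D.~Friedan, E.~J.~Martinec and M.~J.~Perry, \emph{Strings in background fields}, Nucl.\ Phys.\ B262 (1985) 593.
\bibitem{Myers} R.~C.~Myers, \emph{New dimensions for old strings}, Phys.\ Lett.\ B199 (1987) 371.
\bibitem{Buscher} T.~H.~Buscher, \emph{A symmetry of the string background field equations}, Phys.\ Lett.\ B194 (1987) 59.
\bibitem{RV} M.~Ro\v cek and E.~Verlinde, \emph{Duality, quotients, and currents}, hep-th/9110053.
\bibitem{Sen} A.~Sen, \emph{$O(d)\otimes O(d)$ symmetry of the space of cosmological solutions in string theory, scale factor duality and two-dimensional black holes}, Phys.\ Lett.\ B271 (1991) 295.
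\bibitem{BJO} E.~Bergshoeff, B.~Janssen and T.~Ort\'in, \emph{Solution-generating transformations and the string effective action}, hep-th/9506156.
\bibitem{KM} N.~Kaloper and K.~A.~Meissner, \emph{Duality beyond the first loop}, hep-th/9705193.
\bibitem{Garousi} M.~R.~Garousi, \emph{Effective action of bosonic string theory at order $\ap^2$}, arXiv:1907.06500; \emph{Effective action of heterotic string theory at order $\ap^2$}, arXiv:2307.00544.
\bibitem{Witten} E.~Witten, \emph{On string theory and black holes}, Phys.\ Rev.\ D44 (1991) 314.
\bibitem{BS} I.~Bars and K.~Sfetsos, \emph{Conformally exact metric and dilaton in string theory on curved spacetime}, hep-th/9206006.
\bibitem{DVV} R.~Dijkgraaf, H.~Verlinde and E.~Verlinde, \emph{String propagation in a black hole geometry}, Nucl.\ Phys.\ B371 (1992) 269.
\bibitem{GKS} A.~Giveon, D.~Kutasov and N.~Seiberg, \emph{Comments on string theory on AdS$_3$}, hep-th/9806194.
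\bibitem{KLL} D.~Kutasov, F.~Larsen and R.~G.~Leigh, \emph{String theory in magnetic monopole backgrounds}, hep-th/9812027.
\bibitem{NSW} K.~S.~Narain, M.~H.~Sarmadi and E.~Witten, \emph{A note on toroidal compactification of heterotic string theory}, Nucl.\ Phys.\ B279 (1987) 369.
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, \emph{On space of integrable quantum field theories}, arXiv:1608.05499.
\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, \emph{$\TT$-deformed 2D quantum field theories}, arXiv:1608.05534.
\bibitem{DJ} S.~Datta and Y.~Jiang, \emph{$\TT$ deformed partition functions}, arXiv:1806.07426.
\bibitem{ADGJK} O.~Aharony, S.~Datta, A.~Giveon, Y.~Jiang and D.~Kutasov, \emph{Modular invariance and uniqueness of $\TT$ deformed CFT}, arXiv:1808.02492.
\end{thebibliography}

\end{document}
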